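\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dH}{\mathbb{H}}
\newcommand{\dM}{\mathbb{M}}
\newcommand{\dN}{\mathbb{N}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fm}{\mathsf{m}}
\newcommand{\fn}{\mathsf{n}}
\newcommand{\fu}{\mathsf{u}}
\newcommand{\bvphi}{\overline{\varphi}}
\newcommand{\heading}[1]{\medskip\emph{#1}\ }

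\title{Coset Shifts and Measure Rigidity\\
in Linear Cellular Automata, by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear cellular automaton over a finite commutative ring of prime
characteristic, with at least two coefficients, all of them units. By a theorem
of Pivato, every invariant measure with a certain multiple mixing property is
the Haar measure of a coset shift. We prove this without harmonic analysis, by
counting words in a finite window. The same proof gives the two accompanying
assertions about subshifts, after corrections which we show to be necessary.
\end{abstract}

Fix a finite alphabet $\sA$ and a lattice $\dM:=\dZ^D\times\dN^E$. A
\emph{configuration} is a point $\ba=[a_\fm]_{\fm\in\dM}$ of the compact product
space $\sA^\dM$. Each $\fm\in\dM$ acts on this space by the \emph{shift}
$(\sigma^\fm\ba)_\fn:=a_{\fm+\fn}$, and a \emph{cellular automaton} (CA) is a
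continuous self-map of $\sA^\dM$ commuting with this action.

We give a short proof of the measure rigidity theorem for linear CA in
\cite[Theorem 3]{Piv07}. In any finite window, a count shows that the words
which occur form a coset, and inspection of a most likely word shows that they
are all equally likely. The theorem has three parts. We prove its principal
assertion, the classification of measures in part (c), under weaker hypotheses
than the original. Parts (a) and (b) are false as printed. We prove (a) for
every automaton for which it is true, and (b) with a corrected condition on the
window. Examples \ref{X:a} and \ref{X:b} are the counterexamples.

\heading{Terminology \& Notation.}
A \emph{window} is a finite set $\dB\subset\dM$. We write $\ba_\dB\in\sA^\dB$ for
the restriction of $\ba$ to $\dB$, and $\bC_\dB:=\{\bc_\dB\,;\,\bc\in\bC\}$ for
$\bC\subseteq\sA^\dM$. If $\bC$ is closed, then
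\begin{equation}\label{closed}
 \ba\in\bC \quad\iff\quad \ba_\dB\in\bC_\dB\ \text{ for every window }\dB.
\end{equation}
A set $\bC$ is \emph{invariant} under a map $\Phi$ if $\Phi(\bC)\subseteq\bC$.
A \emph{subshift} is a nonempty closed set invariant under every shift. A window
$\dB$ \emph{determines} a subshift $\bS$ if
$\bS=\{\ba\,;\,(\sigma^\fm\ba)_\dB\in\bS_\dB\text{ for all }\fm\in\dM\}$.
All measures are Borel probability measures. Sums of sets are sumsets:
$U+V:=\{u+v\,;\,u\in U,\ v\in V\}$.

\heading{Linear CA.}
From now on, $\sR$ is a finite commutative ring with unity, of prime
characteristic $p$, and $\sA$ is a finite $\sR$-module. An
\emph{$\sR$-linear CA} is a map
\begin{equation}\label{rule}
 \Phi\ =\ \sum_{\fh\in\dH}\varphi_\fh\,\sigma^\fh ,
\end{equation}
with $\dH\subset\dM$ finite and with nonzero coefficients $\varphi_\fh\in\sR$.
The subring generated by $\{\varphi_\fh^{p^k}\}_{\fh\in\dH}$ decreases with $k$,
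so it is eventually constant; call its final value $\sR_\Phi$. Put
$\bvphi_k:=\bigl(\sum_{\fh\in\dH}\varphi_\fh^{p^k}\bigr)-1$. The values which this
sequence takes infinitely often form a nonempty set
$\sF_\Phi\subseteq\sR_\Phi$. A module is \emph{$\bvphi$-torsion-free} if
multiplication by $\bvphi$ is injective on it.

\heading{Submodule shifts and coset shifts.}
An \emph{$\sR_\Phi$-submodule shift} is a subshift $\bS$ that is also an
$\sR_\Phi$-submodule of $\sA^\dM$. A subshift of the form $\bC=\bc+\bS$ is a
\emph{coset shift} of $\bS$, and its \emph{Haar measure} $\eta_\bC$ is the
translate by $\bc$ of the Haar measure of the compact group $\bS$. Equivalently,
$\eta_\bC$ is the measure whose marginal on each window $\dB$ is uniform on
$\bC_\dB$.

Several theorems single out Haar measures among the invariant measures of an
algebraic CA. Those of Host, Maass and Mart\'inez \cite{HMM03}, Pivato
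\cite{Piv05} and Sablik \cite{Sab07} in dimension one, and of Einsiedler
\cite{Ein05} in higher dimensions, combine entropy and ergodicity assumptions.
Tal \cite{Tal26} has recently strengthened the results of \cite{Piv05}. Mixing
assumptions appear in the work of Miyamoto \cite{Miy79} and Takei \cite{Tak17}
on two-term rules, and of Schmidt \cite{Sch95} on algebraic $\dZ^2$-actions. The
theorem of \cite{Piv07} belongs to this second group, and we know of no proof of
it other than the original.

Following \cite{Piv07}, call a shift-invariant measure $\mu$
\emph{$\dH$-mixing} if, for every window $\dB$ and all words
$\bb_\fh\in\sA^\dB$ ($\fh\in\dH$),
\begin{equation}\label{mixing}
 \lim_{n\to\infty}
 \mu\bigl\{\ba\,;\,(\sigma^{n\fh}\ba)_\dB=\bb_\fh\text{ for all }\fh\in\dH\bigr\}
 \ =\ \prod_{\fh\in\dH}\mu\{\ba\,;\,\ba_\dB=\bb_\fh\}.
\end{equation}
Call a subshift $\bC$ \emph{topologically $\dH$-mixing} if, for every window
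$\dB$, all words $\bb_\fh\in\bC_\dB$ and all sufficiently large $n$, some
$\bc\in\bC$ satisfies $(\sigma^{n\fh}\bc)_\dB=\bb_\fh$ for every $\fh\in\dH$.

\begin{thm}\label{main}
Let $\Phi$ be as in \eqref{rule}, with $|\dH|\ge2$. Suppose that $\varphi_\fu$ is
a unit for some $\fu\in\dH$, and that
\begin{equation}\tag{N}\label{N}
 \text{no nonzero $a\in\sA$ satisfies $\varphi_\fh a=0$ for all
 $\fh\in\dH\setminus\{\fu\}$.}
\end{equation}
{\rm(}Condition \eqref{N} is automatic if a second coefficient is a unit.{\rm)}
\begin{itemize}
\item[\bf(a)] Every topologically $\dH$-mixing, $\Phi$-invariant subshift $\bC$ is
a coset shift of an $\sR_\Phi$-submodule shift $\bS$.

\item[\bf(b)] Let $\bC,\bS$ be as in {\rm(a)}, and let $\bvphi\in\sF_\Phi$. Then
$\bC_\dB=\bS_\dB$ for every window $\dB$ such that $\sA^\dB/\bS_\dB$ is
$\bvphi$-torsion-free. If one such window determines $\bS$, or if every window
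is contained in such a window {\rm(}as happens when $\bvphi$ is a unit{\rm)},
then $\bC=\bS$.

\item[\bf(c)] Every $(\Phi,\sigma)$-invariant, $\dH$-mixing measure $\mu$ is the
Haar measure of a $\Phi$-invariant coset shift $\bC$ of an $\sR_\Phi$-submodule
shift $\bS$. Under either condition in the last sentence of {\rm(b)}, it is the
Haar measure of $\bS$.
\end{itemize}
\end{thm}

This differs from \cite[Theorem 3]{Piv07} in three ways. First, part (c) is
stated there only when \emph{all} coefficients are units, which is a special
case of our hypothesis. Second, part (a) is stated there without \eqref{N}.
Third, the conclusion $\bC=\bS$ in (b) and (c) is drawn there from
torsion-freeness on a single \emph{arbitrary} window. The following examples
refute these last two statements.

\begin{example}\label{X:a}
\emph{Part {\rm(a)} fails for every $\Phi$ which has a unit coefficient
$\varphi_\fu$ but violates \eqref{N}.} Indeed,
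$\sN:=\{a\in\sA\,;\,\varphi_\fh a=0\text{ for all }\fh\ne\fu\}$ is then a nonzero
submodule, and $\Phi=\varphi_\fu\sigma^\fu$ on $\sN^\dM$. Let $\bC$ consist of the
configurations in $\sN^\dM$ in which no two adjacent sites are both nonzero.
This subshift satisfies $\Phi(\bC)=\bC$. It is topologically $\dH$-mixing, since
distant words can be joined by zeros. It contains $\mathbf 0$ but is not closed
under addition, so it is not a coset of any subgroup. For a concrete instance,
take $\dM=\dZ$, $\sA=\sR=\mathbb F_2[\varepsilon]/(\varepsilon^2)$ and
$\Phi=1+\varepsilon\sigma$; then $\bC$ is the golden mean shift on
$\{0,\varepsilon\}$. \hfill$\diamondsuit$
\end{example}

\begin{example}\label{X:b}
\emph{An arbitrary window does not suffice in {\rm(b)}.} Take $\dM=\dZ^2$,
$\sA=\sR=\mathbb F_3\times\mathbb F_3$ and $\dH=\{(0,0),(1,0)\}$, with both
coefficients equal to the unit $(2,1)$. The only element of $\sF_\Phi$ is
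$\bvphi=(0,1)$. Let $\mu$ be the law of the configuration
$a_{i,j}:=(\xi_i+j,\,0)$, where the $\xi_i$ are independent and uniform in
$\mathbb F_3$. This measure is shift-invariant. It is $\Phi$-invariant because
$\Phi$ replaces the $\xi_i$ by $2\xi_i+2\xi_{i+1}$, which are again independent and
uniform. It is $\dH$-mixing because distinct columns are independent. Its
support $\bC$ is a coset of the module $\bS$ of all configurations in
$(\mathbb F_3\times\{0\})^\dM$ with constant columns, and $\bC\neq\bS$. Yet if $\dB$
is a single site, then $\bvphi$ acts as the identity on
$\sA^\dB/\bS_\dB\cong\{0\}\times\mathbb F_3$. \hfill$\diamondsuit$
\end{example}

From \cite{Piv07} we keep the idea of applying mixing at the times $p^k$. The
argument there goes on to show that $\bC-\bC$ is a module, uses mixing a second
time for (b), and obtains (c) from a Fourier characterization of Haar measures,
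Pontryagin duality, and a bound on Fourier coefficients along orbits of a group
of units. We replace these steps by Lemmas \ref{count} and \ref{mode}. Working
with $\bC$ itself also closes a gap, since $\bC-\bC$ can be a module when $\bC$ is
not a coset (take $\{0,1\}^\dZ\subset\mathbb F_3^\dZ$).

Both lemmas adapt classical ideas. Lemma \ref{count} uses the observation that
$|U+V|=|U|$ forces $U$ to be periodic \cite[\S2.1]{TV06}. Lemma \ref{mode} uses
the maximum principle familiar from the Choquet--Deny equation \cite{CD60}. For
two coefficients equal to $1$, the lemmas reduce to the description of
idempotent measures on a finite abelian group \cite{KI40}. None of these results
is assumed below.

\medskip

To prove Theorem \ref{main}, fix any $\bvphi\in\sF_\Phi$. Among the infinitely
many $k$ with $\bvphi_k=\bvphi$, the tuple $(\varphi_\fh^{p^k})_{\fh\in\dH}$ takes
some value $(r_\fh)_{\fh\in\dH}$ infinitely often. Let $Q$ be the corresponding
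infinite set of powers $p^k$. Then the $r_\fh$ generate $\sR_\Phi$, their sum is
$1+\bvphi$, and $r_\fu$ is a unit. The terms of \eqref{rule} commute and the
characteristic is $p$, so
\begin{equation}\label{frob}
 \Phi^q\ =\ \sum_{\fh\in\dH}r_\fh\,\sigma^{q\fh}\qquad\text{for all }q\in Q.
\end{equation}
We use \eqref{N} only through the following consequence, valid for every
window $\dB$:
\begin{equation}\label{span}
 \sum_{\fh\neq\fu}r_\fh G\ =\ G\qquad
 \text{for every $\sR_\Phi$-submodule }G\subseteq\sA^\dB .
\end{equation}
If a second coefficient is a unit, this is immediate, because the corresponding
$r_\fh$ permutes the finite set $G$. The general case is checked in the last
paragraph of the paper.

\begin{lemma}\label{count}
If $\emptyset\ne K\subseteq\sA^\dB$ and $\sum_{\fh\in\dH}r_\fh K\subseteq K$, then
$K$ is a coset of an $\sR_\Phi$-submodule $G$, and $\bvphi K\subseteq G$.
\end{lemma}

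\begin{proof}
Pick $\bb\in K$, put $T:=K-\bb$, and let $G$ be the additive group generated by
$T$. The hypothesis becomes
\begin{equation}\label{incl}
 \bvphi\,\bb+\sum_{\fh\in\dH}r_\fh T\ \subseteq\ T .
\end{equation}
Since $0\in T$, we may drop any of the summands $r_\fh T$. Dropping all of them
gives $\bvphi\,\bb\in G$. Keeping just one then gives $r_\fh T\subseteq G$, so $G$
is an $\sR_\Phi$-submodule.

Now keep two. For $\fh\ne\fu$, the set $r_\fu T+r_\fh T$ contains $r_\fu T$, and by
\eqref{incl} it has at most $|T|=|r_\fu T|$ elements. Hence
$r_\fu T+r_\fh T=r_\fu T$. So $r_\fu T$ is invariant under translation by the group
that the sets $r_\fh T$ ($\fh\ne\fu$) generate, and this group is $G$ by
\eqref{span}. Thus $|T|=|r_\fu T|\ge|G|$, which forces $T=G$. We conclude that
$K=\bb+G$ and $\bvphi K=\bvphi\,\bb+\bvphi G\subseteq G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
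Let $\dB$ be a window and let $\bb_\fh\in\bC_\dB$ for $\fh\in\dH$. For large
$q\in Q$, mixing provides $\ba\in\bC$ with $(\sigma^{q\fh}\ba)_\dB=\bb_\fh$ for all
$\fh$. By \eqref{frob},
\[
 \sum_{\fh\in\dH} r_\fh\bb_\fh\ =\ (\Phi^q\ba)_\dB\ \in\ \bC_\dB .
\]
So Lemma \ref{count} applies to $K=\bC_\dB$. Fix $\bc\in\bC$ and put
$\bS:=\bC-\bc$. Every $\bS_\dB=\bC_\dB-\bc_\dB$ is then an $\sR_\Phi$-submodule, and
hence so is $\bS$, by \eqref{closed}. Finally, $\bS=\bS-\bS=\bC-\bC$ is
shift-invariant, and is independent of all our choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
The same application of Lemma \ref{count} gave
$\bvphi\,\bC_\dB\subseteq\bS_\dB$. Thus $\bvphi$ kills the element $\bC_\dB$ of
$\sA^\dB/\bS_\dB$, and torsion-freeness forces $\bC_\dB=\bS_\dB$. If this holds for a
window which determines $\bS$, then $\bC\subseteq\bS$, because $\bC$ is
shift-invariant. If it holds for arbitrarily large windows, then
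$\bC\subseteq\bS$ by \eqref{closed}. In either case the coset $\bC$ equals $\bS$.
A unit $\bvphi$ acts surjectively, hence injectively, on every
$\sA^\dB/\bS_\dB$.
\end{proof}

\begin{lemma}\label{mode}
Let $X_\fh$ {\rm(}$\fh\in\dH${\rm)} be independent random words in $\sA^\dB$ with a
common law $\nu$. If $\sum_{\fh\in\dH}r_\fh X_\fh$ also has law $\nu$, then $\nu$ is
uniform on its support $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{count}, $K$ is a coset of an $\sR_\Phi$-submodule. So by
\eqref{span}, the word $Y:=\sum_{\fh\ne\fu}r_\fh X_\fh$ takes exactly $|K|$ values
with positive probability. Choose $\bb$ with $\nu(\bb)$ maximal. Then
\[
 \nu(\bb)\ =\ \Pr[r_\fu X_\fu+Y=\bb]
 \ =\ \sum_{\by}\Pr[Y=\by]\ \nu\bigl(r_\fu^{-1}(\bb-\by)\bigr),
\]
where $\by$ runs over those values. The right side is an average of numbers not
exceeding $\nu(\bb)$, so they all equal $\nu(\bb)$. We have found $|K|$ distinct
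words $r_\fu^{-1}(\bb-\by)$ of the same positive mass, and they must exhaust $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
The support $\bC$ of $\mu$ is a $\Phi$-invariant subshift, and it is topologically
$\dH$-mixing by \eqref{mixing}. By (a), it is a coset shift of an
$\sR_\Phi$-submodule shift $\bS$.

Let $\dB$ be a window, let $\ba$ have law $\mu$, and let $\nu$ be the law of
$\ba_\dB$. By \eqref{frob} and $\Phi$-invariance,
$\sum_{\fh}r_\fh(\sigma^{q\fh}\ba)_\dB$ has law $\nu$ for every $q\in Q$. By
\eqref{mixing}, the joint law of the words $(\sigma^{q\fh}\ba)_\dB$ tends to
$\nu^{\otimes\dH}$ as $q\to\infty$. So Lemma \ref{mode} applies, and $\nu$ is
uniform on $\bC_\dB$. As $\dB$ was arbitrary, $\mu=\eta_\bC$. The last assertion
follows from (b).
\end{proof}

\heading{Extension to rules with a single unit coefficient.}
It remains to derive \eqref{span} from \eqref{N} when no second unit is
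available. Since $\sR$ is finite, each $r_\fh$ has a positive power $e_\fh$ with
$e_\fh^2=e_\fh$. Given $\bg\in G$, put $\bw:=\prod_{\fh\ne\fu}(1-e_\fh)\,\bg$. For
each $\fh\ne\fu$, this word is killed by $e_\fh$, which is a power of
$\varphi_\fh$. Suppose $\bw\ne0$. Then among the products $\pi$ of the
$\varphi_\fh$ ($\fh\neq\fu$) with $\pi\bw\ne0$ there is a longest one, possibly
empty. Every $\varphi_\fh$ with $\fh\ne\fu$ kills $\pi\bw$, so a nonzero letter of
$\pi\bw$ violates \eqref{N}. Hence $\bw=0$, and expanding the product which
defines $\bw$ gives $\bg\in\sum_{\fh\ne\fu}r_\fh G$. The reverse inclusion holds
because $G$ is a submodule. \qed

{\footnotesize
\begin{thebibliography}{HMM03}

\bibitem[CD60]{CD60} G. Choquet and J. Deny. Sur l'\'equation de convolution
$\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem[Ein05]{Ein05} M. Einsiedler. Isomorphism and measure rigidity for
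algebraic actions on zero-dimensional groups. \emph{Monatsh. Math.} 144 (2005),
39--69.

\bibitem[HMM03]{HMM03} B. Host, A. Maass and S. Mart\'inez. Uniform Bernoulli
measure in dynamics of permutative cellular automata with algebraic local rules.
\emph{Discrete Contin. Dyn. Syst.} 9 (2003), 1423--1446.

\bibitem[KI40]{KI40} Y. Kawada and K. It\^o. On the probability distribution on a
compact group. I. \emph{Proc. Phys.-Math. Soc. Japan} (3) 22 (1940), 977--998.

\bibitem[Miy79]{Miy79} M. Miyamoto. An equilibrium state for a one-dimensional
life game. \emph{J. Math. Kyoto Univ.} 19 (1979), 525--540.

\bibitem[Piv05]{Piv05} M. Pivato. Invariant measures for bipermutative cellular
automata. \emph{Discrete Contin. Dyn. Syst.} 12 (2005), 723--736.

\bibitem[Piv07]{Piv07} M. Pivato. Module shifts and measure rigidity in linear
cellular automata. arXiv:0707.1408 (2007). Our comments and numbering refer to
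this version.

\bibitem[Sab07]{Sab07} M. Sablik. Measure rigidity for algebraic bipermutative
cellular automata. \emph{Ergodic Theory Dynam. Systems} 27 (2007), 1965--1990.

\bibitem[Sch95]{Sch95} K. Schmidt. Invariant measures for certain expansive
$\dZ^2$-actions. \emph{Israel J. Math.} 90 (1995), 295--300.

\bibitem[Tak17]{Tak17} M. Takei. Limiting measures for addition modulo a prime
number cellular automata. \emph{Int. J. Networking and Computing} 7 (2017),
124--135.

\bibitem[Tal26]{Tal26} M. Tal. On a constraint on invariant measures of certain
cellular automata (bi-permutative and more). arXiv:2604.10124 (2026).

\bibitem[TV06]{TV06} T. Tao and V. Vu. \emph{Additive Combinatorics}. Cambridge
University Press, 2006.

\end{thebibliography}
}
\end{document}
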